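\documentclass{amsart}
\usepackage{mathrsfs,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Barg--Musin bound]{A short proof of the Barg--Musin bound on sets with few distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg and Musin showed that the term $h_{s-1}$ can be removed from the bound
$h_0+\dots+h_s$ on sets with $s$ distances if the sum of the distances is small.
We prove this in a few lines by comparing ranks in one matrix identity. In addition:
\begin{itemize}
\item the proof extends to sets in which every point has its own $s$ distances;
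\item the bounds for intersecting families, Hamming codes and spherical codes
follow without computing any recurrence coefficients;
\item two cases of the original statement, concerning odd $s$, are shown to be
vacuous for metrics and false for inner products, and are corrected.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a space with a distance function $d$. A finite subset $\cC\subset X$ is
called an $s$-code if $d$ takes exactly $s$ values on pairs of distinct points of
$\cC$. This note is about upper bounds on $|\cC|$ that depend on the sum of these values.

The classical bounds depend only on $X$ and $s$. They are due to Delsarte \cite{del73}
for association schemes, to Ray-Chaudhuri and Wilson \cite{ray75} for uniform set
systems, and to Delsarte, Goethals and Seidel \cite{del77} for the sphere. Musin
\cite{mus09} lowered the spherical bound for two inner products with nonnegative sum.
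Nozaki and Shinohara \cite[Theorem 3.2]{noz10} then proved an inertia bound, which
counts only the harmonics that have a positive coefficient in the annihilator
polynomial of the code. From it Barg and Musin \cite[Theorem 5]{bar11} obtained an
extension of Musin's result to all $s$ and to distance-transitive spaces. Elementary
proofs of special cases on the sphere, all with inner products summing to zero, were
later given by Heged\"us \cite{heg20} and by Datta and Manna \cite{dat21}.

The proof in \cite{bar11} has three stages. The inertia bound is derived from
Ostrowski's theorem on eigenvalues. Two Fourier coefficients of the annihilator are
computed by two inductions on moments. Their signs are then examined in four cases.
Shorter versions of the first stage appear in \cite{noz10} and, for binary codes, in
recent work of Djaljapayan, Huang and Yu \cite[Lemma 2.1]{dja26}, who also treat
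binary 3-codes by direct expansion. For general $X$ and $s$ we know of no published
shortening of the other two stages.

The proof below needs only one coefficient and reads it directly from the three-term
recurrence, with no moment computations. It replaces the inertia bound by
subadditivity of rank, and it treats all cases together. The devices involved are old.
Reading a recurrence as a lattice walk is familiar from Flajolet \cite{fla80} and
Viennot \cite{vie83}. Comparing a definite matrix with one of small rank is the usual
proof of Fisher's inequality, going back to Bose \cite{bos49}. The positivity that we
use is the same as in \cite{mus09,noz10,dja26}. Unlike inertia, however, rank does not
require a symmetric matrix, so the proof still works when the distances vary from
point to point (Proposition \ref{prop:local}).

\section{The general bound}\label{sect:general}

We work in the setting of \cite{bar11}. The space $X$ is compact and distance
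transitive, with invariant probability measure $\alpha$. The ``distance'' $d$ is
either a metric or, as is customary on the sphere $S^{n-1}$, an inner product. To cover
both, put $\tau_0=d(\bfx,\bfx)$ and let $\eps$ be the sign of $\tau_0-d(\bfx,\bfy)$ for
$\bfx\ne\bfy$. Thus $\eps=-1$ for a metric and $\eps=1$ for the inner product.

The space $L^2(X,\alpha)$ is the orthogonal sum of spaces of harmonics $V_0,V_1,\dots$
of dimensions $h_0,h_1,\dots$. An orthonormal basis $(\phi_{i,j})_j$ of $V_i$ satisfies
the addition formula
\begin{equation}\label{eq:add}
  p_i(d(\bfx,\bfy))=\sum_{j=1}^{h_i}\phi_{i,j}(\bfx)\overline{\phi_{i,j}(\bfy)},
\end{equation}
where, as in \cite{bar11}, $p_i$ is taken to be a real polynomial of degree $i$, and
$p_0=1$. Write $\sL(g)$ for the mean of $g(d(\bfx,\bfy))$ over $X\times X$. Then
$p_i(\tau_0)=h_i$ and $\sL(p_ip_j)=\delta_{ij}h_i$, and the numbers $a_i,b_i,c_i$ are
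defined by the recurrence
\begin{equation}\label{eq:rec}
  xp_i=a_ip_{i+1}+b_ip_i+c_ip_{i-1}\qquad(p_{-1}=0).
\end{equation}
If $X$ is finite with $m$ distances, then $i\le m$, and for $i=m$ the recurrence holds
on the values of $d$ with the first term omitted. An $s$-code has $s\le m$, so
$p_0,\dots,p_s$ always exist.

The recurrence gives
\begin{equation}\label{eq:sign}
  a_0h_1=\tau_0-b_0=\sL(\tau_0-x),\qquad a_ih_{i+1}=\sL(xp_ip_{i+1})=c_{i+1}h_i .
\end{equation}
So $a_0$ has sign $\eps$, and $a_i$ has the sign of $c_{i+1}$.

The classical estimate is as follows. It is quoted for comparison only.

\begin{theorem}[\cite{del73,del77}]\label{thm:abs}
An $s$-code in $X$ has at most $h_0+h_1+\dots+h_s$ points.
\end{theorem}

Here is the improvement of Barg and Musin.

\begin{theorem}\label{thm:main}
Let $\cC\subset X$ be an $s$-code with distances $d_1,\dots,d_s$, and put
$$
  D=b_0+\dots+b_{s-1}-d_1-\dots-d_s .
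$$
Assume that either {\rm(a)} all $c_i<0$ and $D\ge0$, or {\rm(b)} all $c_i>0$ and
$D\le0$. Then
\begin{equation}\label{eq:main}
  |\cC|\le h_0+h_1+\dots+h_{s-2}+h_s .
\end{equation}
\end{theorem}

\begin{proof}
Expand $f(x)=\prod_{j=1}^s(x-d_j)=\sum_{i=0}^sf_ip_i(x)$ by starting from $p_0$ and
multiplying by $x-d_1,\dots,x-d_s$ in turn, using
$$
  (x-d_j)p_i=a_ip_{i+1}+(b_i-d_j)p_i+c_ip_{i-1}.
$$
To get from $0$ to $s-1$ in $s$ steps, the index must stay put once and rise at every
other step. If it stays put at step $j$, it equals $j-1$ at that time. Hence
\begin{equation}\label{eq:coef}
  f_{s-1}=a_0\cdots a_{s-2}\sum_{j=1}^s(b_{j-1}-d_j)=a_0\cdots a_{s-2}\,D .
\end{equation}

By (\ref{eq:add}), $P_i=(p_i(d(\bfx,\bfy)))_{\bfx,\bfy\in\cC}$ is a Gram matrix of rank
at most $h_i$. Since $f$ vanishes at the distances of $\cC$, we have
$\sum_if_iP_i=f(\tau_0)I$, that is,
\begin{equation}\label{eq:key}
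  (\tau_0-d_1)\cdots(\tau_0-d_s)\,I+a_0\cdots a_{s-2}(-D)\,P_{s-1}
  =\sum_{i\ne s-1}f_iP_i .
\end{equation}
Each coefficient on the left is a product of $s$ factors. By (\ref{eq:sign}) and the
hypothesis, all these factors have sign $\eps$, except that $-D$ may be zero. So the
left side is definite and has rank $|\cC|$. The right side has rank at most
$h_0+\dots+h_{s-2}+h_s$.
\end{proof}

{\em Remark.} Part (a) is \cite[Theorem 5(a)]{bar11}, and part (b) for even $s$ is the
last case of \cite[Theorem 5(b)]{bar11}. The two remaining cases there assert that for
$c_i>0$ and odd $s$,
\begin{equation}\label{eq:odd}
  |\cC|\le h_0+\dots+h_{s-2}\ \text{ if }D\ge0,\qquad
  |\cC|\le h_0+\dots+h_{s-1}\ \text{ if }D<0 .
\end{equation}
If $d$ is a metric, then $c_1<0$ by (\ref{eq:sign}). These cases are then vacuous, and
Theorem \ref{thm:main} gives the whole of the original statement. If $d$ is the inner
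product on the sphere, both assertions in (\ref{eq:odd}) are false for every odd $s$
(Proposition \ref{prop:odd}), and Theorem \ref{thm:main}(b) takes their place. The
applications in \cite{bar11} do not use (\ref{eq:odd}).

\medskip
For applications it is convenient to remove the recurrence from the statement. This
takes two classical facts, whose proofs we include.

\begin{corollary}\label{cor:zeros}
Let $\sigma_s$ be the sum of the zeros of $p_s$. If the distances of an $s$-code $\cC$
satisfy $\eps(d_1+\dots+d_s-\sigma_s)\ge0$, then {\rm(\ref{eq:main})} holds.
\end{corollary}

\begin{proof}
Comparing degrees in (\ref{eq:rec}) shows that $a_i\ne0$. Since $x=a_0p_1+b_0$,
formulas (\ref{eq:sign}) and (\ref{eq:add}) give
$$
  a_ih_{i+1}=a_0\sL(p_1p_ip_{i+1})
  =a_0\sum_{j,k,l}\Big|\int\phi_{1,j}\phi_{i,k}\phi_{i+1,l}\,d\alpha\Big|^2 .
$$
Thus all the $a_i$ and $c_i$ have sign $\eps$. Next, (\ref{eq:coef}) is valid for
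arbitrary numbers $d_j$. Applied to the zeros of $p_s$, for which $f_{s-1}=0$, it gives
$\sigma_s=b_0+\dots+b_{s-1}$. So the hypothesis reads $\eps D\le0$, and Theorem
\ref{thm:main} applies.
\end{proof}

In the discrete spaces, $p_s$ will be given as a multiple of
$\binom xs-\gamma\binom x{s-1}+g(x)$ with $\deg g\le s-2$. The two leading
coefficients then show that
\begin{equation}\label{eq:gamma}
  \sigma_s=\binom s2+s\gamma .
\end{equation}

On the sphere, Theorem \ref{thm:abs} is known to hold for locally $s$-distance sets, in
which each point has at most $s$ distances to the others \cite{noz10}. The rank
argument extends (\ref{eq:main}) in the same way. We have not found this extension in
the literature.

\begin{proposition}\label{prop:local}
Let $\cC\subset X$ be finite. Suppose that for each $\bfx\in\cC$ the distances from
$\bfx$ to the other points of $\cC$ are among $s$ numbers $d_j(\bfx)$, $1\le j\le s$,
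such that $\eps(\tau_0-d_j(\bfx))>0$ and $\eps(\sum_jd_j(\bfx)-\sigma_s)\ge0$. Then
{\rm(\ref{eq:main})} holds.
\end{proposition}

\begin{proof}
Write $\prod_j\frac{x-d_j(\bfx)}{\tau_0-d_j(\bfx)}=\sum_if_i(\bfx)p_i(x)$, and let
$F_i$ be the diagonal matrix with entries $f_i(\bfx)$, $\bfx\in\cC$. Then
$$
  I-F_{s-1}P_{s-1}=\sum_{i\ne s-1}F_iP_i .
$$
By (\ref{eq:coef}) and the preceding proof, $f_{s-1}(\bfx)\le0$, so $-F_{s-1}=T^2$ with
$T$ real and diagonal. The left side is nonsingular because
$\det(I+T^2P_{s-1})=\det(I+TP_{s-1}T)\ge1$. Comparing ranks finishes the proof.
\end{proof}

\section{Uniform intersecting families}

The $w$-subsets of an $n$-set form the Johnson space, with metric
$d(A,B)=w-|A\cap B|$. For $w\le n/2$ one has $h_i=\binom ni-\binom n{i-1}$, and Theorem
\ref{thm:abs} becomes the Ray-Chaudhuri--Wilson bound $\binom ns$. Binomial coefficients
with a negative lower index are zero throughout.

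\begin{theorem}[{\cite[Theorem 8]{bar11}}]
Let $\cF$ be a family of $w$-subsets of an $n$-set, $w\le n/2$, and let
$\ell_1,\dots,\ell_s$ be the intersection sizes of its distinct members. If
$$
  \ell_1+\dots+\ell_s\ge\binom s2+\frac{s(w-s+1)^2}{n-2s+2}
  =\frac{s\big(w^2-(s-1)(2w-n/2)\big)}{n-2s+2},
$$
then
$$
  |\cF|\le\binom ns-\binom n{s-1}+\binom n{s-2}
  =\binom ns-\binom n{s-1}\frac{n-2s+3}{n-s+2}.
$$
\end{theorem}

\begin{proof}
Here $p_s$ is the Hahn polynomial \cite{del78}
$$
  h_s\sum_{j=0}^s(-1)^j\frac{\binom sj\binom{n+1-s}j}{\binom wj\binom{n-w}j}\binom xj .
$$
Its last two terms give $\gamma=(w-s+1)(n-w-s+1)/(n-2s+2)$, and so
$w-\gamma=s-1+(w-s+1)^2/(n-2s+2)$. By (\ref{eq:gamma}), the hypothesis says exactly that
$\sum_j(w-\ell_j)\le\sigma_s$. Apply Corollary \ref{cor:zeros}.
\end{proof}

\section{Codes in the Hamming space}

For words of length $n$ over $q$ symbols with the Hamming metric,
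$h_i=\binom ni(q-1)^i$. Delsarte's bound improves as follows.

\begin{theorem}[{\cite[Theorem 11]{bar11}}]
If the distances of a $q$-ary $s$-code $\cC$ of length $n$ have sum at most
$\frac sq\big[(q-1)n-\frac12(q-2)(s-1)\big]$, then
$$
  |\cC|\le\binom ns(q-1)^s+\sum_{i=0}^{s-2}\binom ni(q-1)^i .
$$
\end{theorem}

\begin{proof}
Now $p_s$ is the Krawtchouk polynomial \cite[Ch.~5]{mac77}
$$
  \sum_{j=0}^s(-q)^j(q-1)^{s-j}\binom{n-j}{s-j}\binom xj ,
$$
so $\gamma=(q-1)(n-s+1)/q$. By (\ref{eq:gamma}), the threshold in the statement equals
$\sigma_s$. Apply Corollary \ref{cor:zeros}.
\end{proof}

\section{Codes on the sphere}

On $S^{n-1}$ the distance is the inner product and the $p_i$ are Gegenbauer
polynomials. Each of them is even or odd, so $\sigma_s=0$. Also,
$h_k+h_{k-2}+\dots=\binom{n+k-1}k$; see \cite{del77}.

\begin{theorem}
If the inner products $t_1,\dots,t_s$ of an $s$-code $\cC\subset S^{n-1}$ have
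nonnegative sum, then
$$
  |\cC|\le\binom{n+s-1}s+\binom{n+s-4}{s-3}.
$$
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:zeros} with $\eps=1$, and group the terms of (\ref{eq:main})
by the parity of the index.
\end{proof}

For even $s$ this is \cite[Theorem 15]{bar11}. The form of the right side is that of
\cite{dat21}, where the case of zero sum is proved for all $s$. The case of odd $s$ can
also be deduced from \cite[Theorem 3.2]{noz10}.

It remains to justify the remark after Theorem \ref{thm:main}.

\begin{proposition}\label{prop:odd}
For every odd $s$, each of the two assertions in {\rm(\ref{eq:odd})} fails for some
spherical $s$-code.
\end{proposition}

\begin{proof}
On the sphere $c_i>0$ and $D=-(t_1+\dots+t_s)$. The regular $(2s+1)$-gon in $S^1$ has
inner products $\cos\frac{2\pi j}{2s+1}$, $1\le j\le s$, so $D=1/2$. It has
$2s+1=h_0+\dots+h_s$ points, contrary to the first assertion.

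For the second, let $n>2s$. Take all $0$--$1$ vectors of length $n$ and weight $s+1$
whose first coordinate is $1$, scaled to unit length. The inner products are
$j/(s+1)$, $1\le j\le s$, so $D=-s/2$. There are $\binom{n-1}s$ vectors, which for large
$n$ exceeds $h_0+\dots+h_{s-1}=O(n^{s-1})$.
\end{proof}

The polygon also shows that when $c_i>0$ and $D>0$, Theorem \ref{thm:abs} cannot be
improved in general. The cases (\ref{eq:odd}) arise from a sign. In \cite{bar11} the
inertia bound is applied to $\prod_j(d_j-x)$, which on the sphere is negative at
$\tau_0=1$ when $s$ is odd. The versions of that bound in \cite{noz10} and
\cite[Theorem 2.4]{mus11} use a polynomial that is positive at $\tau_0$ and are not
affected.

\end{document}
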